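\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\bit}{bit}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{Balanced colorings of daisies and bit-fixing extractors with linear output}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A full daisy of dimension $m$ is a family $\{K\cup P:P\subseteq M\}$ with $K\cap M=\emptyset$ and $|M|=m$. We prove that for every $h$ and $\eps>0$ there is $\alpha>0$ with the following property. If $n$ is at most an $h$-fold iterated exponential in $m$, then the subsets of $[n]$ can be colored with $\lfloor 2^{\alpha m}\rfloor$ colors so that every full daisy of dimension $m$ receives at least $1-\eps$ times its fair share of every color. Thus a constant fraction of the entropy of a bit-fixing source can be extracted when this entropy is any fixed iterated logarithm of the length. This was known for entropy at least $(1+o(1))\log\log n$ (Cohen and Shinkar) and for empty kernel $K$ (Pudl\'ak and R\"odl).
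\end{abstract}

\maketitle

\section{Introduction}

We write $[n]=\{1,\dots,n\}$ and denote the power set of $S$ by $\cP(S)$. Logarithms have base two. The tower function is given by $\twr_0(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$.

For disjoint sets $K,M\subseteq[n]$, the \emph{full daisy} with \emph{kernel} $K$ and \emph{universe of petals} $M$ is the family $\{K\cup P:P\subseteq M\}$. Its \emph{dimension} is $|M|$. A coloring $\chi\colon\cP([n])\to[\ell]$ is \emph{$(m,\eps)$-balanced} if, in every full daisy of dimension $m$, every color is taken by at least $(1-\eps)2^m/\ell$ members.

The layers of a full daisy are the daisies of Bollob\'as, Leader and Malvenuto~\cite{BLM}. Pudl\'ak, R\"odl and Sales~\cite{PRS} studied their Ramsey numbers, and Sales~\cite{Sales} proved a tower-type lower bound for kernels of fixed size. These Ramsey problems were proposed as a simplified version of a question on randomness extraction. A uniformly random member of a full daisy of dimension $m$ is a \emph{bit-fixing source} of entropy $m$, and an $(m,\eps)$-balanced coloring extracts $\log\ell$ bits from every such source with error at most $\eps$. The question is how large $n$ can be if we want to extract $\Omega(m)$ bits.

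Kamp and Zuckerman~\cite{KZ} showed that $(\frac12-o(1))\log m$ bits can be extracted for every $n$. Almost all of the entropy can be extracted explicitly when $m$ is polylogarithmic in $n$ \cite{GRS,DF}, while a random coloring stops working at about $m=\log n$ \cite{RV}. Cohen and Shinkar~\cite{CS} extracted $m-O(1)$ bits for $m\ge(1+o(1))\log\log n$. They also proved that $\frac12\log m+O(1)$ bits is the limit once $n\ge\twr_{m^2}(2)$. For empty kernels, Pudl\'ak and R\"odl~\cite{PR} extracted $\Omega(m)$ bits whenever $n\le\twr_h(m)$ with $h$ fixed. For arbitrary kernels they left the whole range below $\log\log n$ open. We show that linear output is possible at every tower height, with no restriction on the kernel.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $h\ge1$, $0<\eps\le1/2$ and $\alpha=\eps^{C^h}$. For all positive integers $m$, $n\le\twr_h(m)$ and $\ell\le2^{\alpha m}$, there is an $(m,\eps)$-balanced coloring $\chi\colon\cP([n])\to[\ell]$.
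\end{theorem}

For fixed $h$ and $\eps$ the number of extracted bits is optimal up to the constant factor, since $\ell\le2^m$. In the range $m\le\log\log n$ the coloring can be computed in time polynomial in $n$ (Remark~\ref{rem:time}). The height may also grow. Taking $h=\log^*n$, we extract $m^{0.99}$ bits with constant error as soon as $m\ge2^{2^{C'\log^*n}}$, for a suitable constant $C'$. Our fraction $\alpha$ depends on the error, so we do not obtain linear output together with error $o(1)$, as \cite{PR} does for empty kernels.

We deduce Theorem~\ref{thm:main} from a stepping-up lemma for vector-valued colorings. The property that we step up involves several kernels at once.

\begin{definition}
A random variable $Z$ is \emph{$(\kappa,\eps)$-spread} if $\PP(Z\in S)\le\eps$ for every set $S$ with $|S|\le2^\kappa$. This condition is empty for $\kappa<0$.

Fix $m$. A map $f\colon\cP([N])\to\F^L$ is \emph{$(c,\eps)$-robust} if the following holds. Let $M\subseteq[N]$ with $1\le|M|\le m$. Let $K_1,\dots,K_r\subseteq[N]\setminus M$ be an odd number of kernels, not necessarily distinct, which all have the same intersection with $[\min M,\max M]$. Then, for a uniformly random $P\subseteq M$, the sum $\sum_{d=1}^rf(K_d\cup P)$ is $(c|M|-1,\eps)$-spread.
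\end{definition}

We put $\len f=L$. We write $\deg f$ for the largest degree of a coordinate of $f$, as a polynomial over $\F$ in the characteristic vector of its argument. Throughout, $D=\lceil\log m\rceil+2$.

\begin{theorem}\label{thm:step}
There is an absolute constant $q_*$ such that the following holds for every power of two $q\ge q_*$ and every $0<c\le1$. If $f$ is a $(c,q^{-1/2})$-robust map on $\cP([N])$, then there is a $(c^2q^{-11},q^{-1/32})$-robust map $F$ on $\cP([2^N])$ with
\[
\deg F\le\deg f+q^3D^2\qquad\text{and}\qquad\log\len F\le\log\len f+q^3D^2.
\]
\end{theorem}

The proof uses the binary tree of Erd\H{o}s, Hajnal and Rado~\cite{EHR}. The projection of combs to the levels of this tree follows \cite{PR,Sales}, and sums of colors over substructures appear in \cite{PRS,Sales}. We also use the Cauchy--Schwarz argument of Babai, Nisan and Szegedy~\cite{BNS}, the Magnus expansion~\cite{Magnus}, and the observation from \cite{KZ} that fixed steps do not slow down a random walk on an expander. As in \cite{CS}, the last step applies a random function to a small family of sources.

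Sections~\ref{sec:trees} and~\ref{sec:spread} collect terminology and elementary facts. Section~\ref{sec:map} gives an overview and defines $F$. We analyze a single comb in Section~\ref{sec:comb} and many combs in Section~\ref{sec:many}. Both theorems are proved in Section~\ref{sec:proof}.

\section{Auxiliary trees}\label{sec:trees}

Consider the complete binary tree of depth $N$ whose leaves are $1,\dots,2^N$ from left to right. We identify a node with the set of leaves below it, so any two nodes are nested or disjoint. The root is $o$, and $\bar v$ is the sibling of $v\ne o$.

For nodes $v\subseteq u$, the \emph{branches} of $(u,v)$ are the nodes $\bar w$ with $v\subseteq w\subsetneq u$. They partition $u\setminus v$ and have distinct depths in $[N]$. We always list them by increasing depth. A branch is \emph{left} or \emph{right} according to its position relative to $v$. The \emph{view} of $v$ in $u$ consists of the branches of $(u,v)$ and the children of $v$. The parent of a node in this view contains $v$, which gives the following.

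\begin{fact}\label{fact:view}
If $v,z\subseteq u$ and $v\not\subseteq z$, then every node in the view of $v$ in $u$ either contains $z$ or is disjoint from $z$.
\end{fact}

For a set $X\subseteq[2^N]$ we write $x(v)=|X\cap v|$. For a power of two $j\ge2$, let $\bit_j(x)=\lfloor x/j\rfloor\bmod2$. If $v$ has children $v_0$ and $v_1$, define
\[
\omega_j(v)=\bit_j(x(v))+\bit_j(x(v_0))+\bit_j(x(v_1))\in\F,
\]
and let $\omega_j(v)=0$ for leaves. This is a carry in the binary addition of $x(v_0)$ and $x(v_1)$, and its sum over a subtree telescopes. Thus we have:

\begin{fact}\label{fact:carry}
The value $\omega_j(v)$ is determined by $x(v_0)$ and $x(v_1)$ modulo $j$. For every node $z$ we have $\sum_{v\subseteq z}\omega_j(v)=\bit_j(x(z))$.
\end{fact}

Now let $M\subseteq[2^N]$, let $b\ge2$, and let $u$ be a node with $|M\cap u|\ge b$. The \emph{$b$-core} of $u$ is the tree of all nodes $v\subseteq u$ with $|M\cap v|\ge b$. We use four kinds of nodes.
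\begin{itemize}
\item A \emph{block} is a minimal node of the core. It contains fewer than $2b$ elements of $M$.
\item A \emph{fork} is a node of the core with both children in the core.
\item An \emph{anchor} is a child of a fork.
\item A \emph{tooth} is a node $w\subsetneq u$ outside the core which meets $M$ and whose sibling is in the core.
\end{itemize}
Every element of $M\cap u$ lies in a block or in a tooth. Hence, if there are $t$ blocks and $s$ teeth, then
\begin{equation}\label{eq:count}
|M\cap u|<2bt+bs.
\end{equation}

From now on $q$ is a sufficiently large power of two, and all implied constants are absolute.

\begin{fact}\label{fact:uniform}
If $|M\cap v|\ge q^6$ and $P\subseteq M$ is uniformly random, then $|P\cap v|$ lies in each residue class modulo $q^2$ with probability $(1\pm q^{-2})q^{-2}$.
\end{fact}

\begin{proof}
Put $Q=q^2$. Each nontrivial Fourier coefficient of $|P\cap v|\bmod Q$ has absolute value at most $\cos(\pi/Q)^{Q^3}\le e^{-4Q}$, and $Qe^{-4Q}\le1/Q$.
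\end{proof}

\section{Spread random variables}\label{sec:spread}

Two properties are used without comment. First, if a function of $Z$ is $(\kappa,\eps)$-spread, then so is $Z$. Second, if $Z$ is $(\kappa,\eps)$-spread given the value of $W$, except for values of total probability at most $\eta$, then $Z$ is $(\kappa,\eps+\eta)$-spread.

\begin{lemma}\label{lem:diff}
Let $Z=g(W,Y_1,\dots,Y_p)$ take values in a vector space over $\F$, where $Y_1,\dots,Y_p$ are independent given $W$. Given $W$, sample independently two copies $Y_i^0,Y_i^1$ of each $Y_i$, and put
\[
\Delta Z=\sum_{e\in\{0,1\}^p}g(W,Y_1^{e_1},\dots,Y_p^{e_p}).
\]
If $\Delta Z$ is $(\kappa,\eps)$-spread, then $Z$ is $(2^{-p}\kappa,\eps^{2^{-p}})$-spread.
\end{lemma}

\begin{proof}
By $p$ applications of the Cauchy--Schwarz inequality, all $2^p$ summands lie in $S$ with probability at least $\PP(Z\in S)^{2^p}$. In that case $\Delta Z$ lies in a fixed set of size at most $|S|^{2^p}$.
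\end{proof}

We denote by $\pi(V\mid R)$ the conditional probability, given $R$, of the value that $V$ actually takes. This is a random variable.

\begin{lemma}\label{lem:side}
If $V$ is $(\kappa,\eps)$-spread and $R$ takes at most $2^\rho$ values, then $\pi(V\mid R)\le2^{\rho-\kappa}$ with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
At most $2^\rho\cdot2^{\kappa-\rho}$ values of $V$ have conditional probability larger than $2^{\rho-\kappa}$ for some value of $R$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $R,P_1,\dots,P_t,Z$ be random variables. Let $V_i$ be a function of $(R,P_1,\dots,P_i)$, and put $\pi_i=\pi(V_i\mid R,P_1,\dots,P_{i-1})$. Suppose that $I\subseteq[t]$ is determined by $R$ and that $(V_i)_{i\in I}$ is determined by $R$ and $Z$. If $\prod_{i\in I}\pi_i\le2^{-2\kappa}$ with probability at least $1-\eps$, then $Z$ is $(\kappa,\eps+2^{-\kappa})$-spread.
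\end{lemma}

\begin{proof}
Condition on $R$. A value $\zeta$ of $Z$ prescribes values $v_i$ of $V_i$ for $i\in I$. Integrating out $P_t,\dots,P_1$ in turn shows that $\prod_{i\in I}\mathbf{1}[V_i=v_i]/\pi_i$ has expectation at most $1$. So the event that $Z=\zeta$ and $\prod_{i\in I}\pi_i\le2^{-2\kappa}$ has probability at most $2^{-2\kappa}$. Now sum over at most $2^\kappa$ values $\zeta$.
\end{proof}

\section{The stepping-up map}\label{sec:map}

\subsection{Overview of the proof}

Let $X=K\cup P$, and fix a node $z$. The parities of $X$ in the branches of $(o,z)$ form a bit-fixing source in $[N]$, with one free coordinate for each branch that meets $M$. We would like to apply $f$ to this source for a well-chosen $z$. Since the kernel hides $M$, we cannot find $z$, so we sum over all nodes $v$ with weights $\omega_j(v)$. If $P\cap z$ is resampled so that its size changes by an odd multiple of $j$, then all terms with $v\not\subseteq z$ cancel. What remains is an odd number of values of $f$, at sets that differ only below $z$. This is the reason for the odd sums in the definition of robustness.

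One path may see only about $\log|M|$ elements of $M$. To obtain linear entropy we must add up the contributions of many paths, and these may have the same projection to $[N]$. We separate them by tensoring each with an \emph{address}, which is the endpoint of a random walk whose steps are read from $X$. A second resampling removes all addresses except those of the anchors, and most of these are distinct.

Addresses can be controlled only where the kernels $K_1,\dots,K_r$ agree. We therefore argue first inside such nodes, and then combine them along a path by one more use of addresses.

\subsection{Addresses}

Let $\lambda=4D\log q$. Let $\cA$ be the algebra of noncommutative polynomials over $\F$ in the letters $y_\sigma$, $\sigma\in\mathbb{Z}_{q/2}$, modulo all words of length larger than $\lambda$. Then $\dim\cA\le q^\lambda$. The elements with constant term $1$ form a group $\Gamma$, which contains the elements $g_\sigma=1+y_\sigma$. Put $\theta=8q^{-1/2}$.

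\begin{lemma}\label{lem:walk}
Let $\xi_0,\dots,\xi_j\in\Gamma$ be fixed. Let $\sigma_1,\dots,\sigma_j$ be independent, each taking every value with probability at most $4/q$. Then $\xi_0g_{\sigma_1}\xi_1\cdots g_{\sigma_j}\xi_j$ takes every value with probability at most $\theta^{\min(j,D)}$.
\end{lemma}

\begin{proof}
Take two copies of $\Gamma$, and join $\xi$ on the left to $\xi g_\sigma$ on the right for every $\sigma$. This bipartite graph is $q/2$-regular. A cycle of length $l\le\lambda$ would give a relation $g_{\rho_1}g_{\rho_2}^{-1}\cdots g_{\rho_l}^{-1}=1$ with consecutive indices distinct. This is impossible, because the word $y_{\rho_1}\cdots y_{\rho_l}$ has coefficient $1$ in the product. Hence every subgraph of minimum degree at least $3$ has at least $2^{\lambda/2}=q^{2D}$ vertices.

In a subgraph with fewer vertices we can repeatedly delete a vertex of degree at most $2$. This splits its edges into a part with left degrees at most $2$ and a part with right degrees at most $2$. The biadjacency matrix of each part has operator norm at most $\sqrt{2\cdot q/2}$, so that of the subgraph has norm at most $2\sqrt q$.

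By conditioning on the surplus variables we may assume that $j\le D$. Every partial product then takes at most $(q/2)^D$ values, so each multiplication by $g_{\sigma_i}$ takes place in such a subgraph. It multiplies the $\ell^2$-norm of the distribution by at most $(4/q)\cdot2\sqrt q=\theta$. Multiplication by $\xi_i$ preserves this norm, and the largest probability is at most the final norm.
\end{proof}

\begin{lemma}\label{lem:separate}
If $\xi\in\Gamma$ and $S\subseteq\Gamma\setminus\{\xi\}$ has at most $2m$ elements, then some linear functional on $\cA^{\otimes D}$ equals $1$ at $\xi^{\otimes D}$ and vanishes at $\eta^{\otimes D}$ for all $\eta\in S$. The same holds for pairs $(\xi,\xi')\in\Gamma^2$ and the tensors $\xi^{\otimes D}\otimes\xi'^{\otimes D}$.
\end{lemma}

\begin{proof}
Take the tensor product of $D$ independent random functionals on $\cA$, each conditioned to equal $1$ at $\xi$. It is nonzero at a given $\eta^{\otimes D}$ with probability $2^{-D}\le1/(4m)$, so some choice works. For pairs, multiply two such functionals.
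\end{proof}

Given $X$ and $\tau\in\{0,1\}$, the \emph{symbol} of a node $w$ is
\[
\sigma_\tau(w)=\lfloor(x(w)+\tau)/2\rfloor\bmod q/2.
\]
It is determined by $x(w)$ modulo $q$. For $v\subseteq u$, let $A^-_\tau(u,v)\in\Gamma$ be the product of $g_{\sigma_\tau(w)}$ over the left branches $w$ of $(u,v)$, in order. Define $A^+_\tau(u,v)$ in the same way with the right branches. By Fact~\ref{fact:uniform}, Lemma~\ref{lem:walk} applies to the symbols of disjoint nodes each containing at least $q^6$ elements of $M$.

\subsection{Definition of the map}

Append to $f$ a last coordinate which is identically $1$; this preserves robustness. Given $X$, let $\Lambda^-(u,v)\subseteq[N]$ be the set of depths of those left branches $w$ of $(u,v)$ for which $x(w)$ is odd. Define $\Lambda^+(u,v)$ with the right branches. For $a\subseteq u$ put
\begin{align*}
C_j^\pm(u,a)&=\sum_{v\subseteq a}\omega_j(v)\,f(\Lambda^\pm(u,v)),\\
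G_\tau^\pm(u)&=\sum_{a\subsetneq u}\bit_q(x(\bar a))\;A_\tau^-(u,a)^{\otimes D}\otimes A_\tau^+(u,a)^{\otimes D}\otimes C_q^\pm(u,a).
\end{align*}
Let $E(u)$ be the concatenation of the vectors $C_j^\pm(u,u)$ and $G_\tau^\pm(u)$, over both signs, all $j\in\{2,4,\dots,q\}$ and both values of $\tau$. It depends only on $X\cap u$. The next fact is immediate from the definition and Fact~\ref{fact:carry}.

\begin{fact}\label{fact:local}
The vector $E(u)$ is a sum of terms indexed by the nodes $v\subseteq u$. The term of $v$ is determined by the residues $x(w)\bmod2q$ of the nodes $w$ in the view of $v$ in $u$.
\end{fact}

Finally, put
\[
H_j^\pm=\sum_{u\ne o}\bit_j(x(\bar u))\;A_0^\pm(o,u)^{\otimes D}\otimes E(u),
\]
and let $F(X)$ be the concatenation of $E(o)$ and the vectors $H_j^\pm$, over both signs and all $j\in\{2q,4q,\dots,q^2/2\}$.

By Lucas' theorem, $\bit_j(x(v))\equiv\binom{x(v)}{j}\pmod 2$ has degree at most $j$, and every $\F$-valued function of $x(v)\bmod q$ has degree less than $q$. So the coordinates of $A^\pm_\tau(u,v)$ have degree at most $\lambda q$, while those of $\Lambda^\pm(u,v)$ are linear. Each term of $F$ involves at most three $D$-th tensor powers of addresses. Therefore
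\begin{equation}\label{eq:size}
\deg F\le\deg f+3D\lambda q+q^2,\qquad\len F\le q^{3D\lambda+1}\len f.
\end{equation}
These imply the two bounds in Theorem~\ref{thm:step}.

It remains to prove that $F$ is robust. Until the end of that proof, $f$ is $(c,q^{-1/2})$-robust, the sets $M,K_1,\dots,K_r\subseteq[2^N]$ are as in the definition of robustness, and $P\subseteq M$ is uniformly random. For a quantity $g$ depending on $X$, we write $\widehat g$ for the sum of its values at $X=K_1\cup P,\dots,K_r\cup P$.

\section{A single comb}\label{sec:comb}

\begin{lemma}\label{lem:comb}
Let $z\subseteq u$ and $|M\cap z|\ge q^6$. Suppose that at least $s$ left branches of $(u,z)$ meet $M$, or that at least $s$ right branches do. Then $\widehat E(u)$ is $(cs/2-1,O(q^{-1/4}))$-spread.
\end{lemma}

\begin{proof}
By symmetry we consider left branches, and we may assume that $s\ge2$. Let $w_0,w_1,\dots,w_{s'}$ be the left branches that meet $M$, so that $s'\ge s-1$.

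We apply Lemma~\ref{lem:diff} with $Y_1=P\cap z$, where $W$ consists of $P\setminus z$ and the parity of $|P\cap z|$. By Fact~\ref{fact:uniform}, with probability $1-O(1/q)$ the difference of the sizes of the two copies is not divisible by $2q$. It is then an odd multiple of some $j\in\{2,4,\dots,q\}$. Condition on two such copies, and on $P$ outside $z\cup w_1\cup\dots\cup w_{s'}$.

By Facts~\ref{fact:view} and~\ref{fact:carry}, the terms of $C_j^-(u,u)$ with $v\not\subseteq z$ are the same for both copies. Hence $\Delta\widehat C_j^-(u,u)$ is the sum of $f(\Lambda^-(u,v))$ over all choices of a kernel $K_d$, a copy, and a node $v\subseteq z$ with $\omega_j(v)=1$. For each $d$ the number of choices is odd, by Fact~\ref{fact:carry} and because $\bit_j(x(z))$ differs between the copies. So the total number is odd.

Every left branch of $(u,z)$ after $w_0$ lies between $w_0$ and $z$, and hence inside $[\min M,\max M]$, where the kernels agree. Thus all the sets $\Lambda^-(u,v)$ in the sum agree at all depths from that of $w_1$ to that of $w_{s'}$. The depths of $w_1,\dots,w_{s'}$ belong to them independently with probability $1/2$, and all other coordinates are fixed by the conditioning. Since $f$ is robust, the sum is $(cs'-1,q^{-1/2})$-spread. Lemma~\ref{lem:diff} finishes the proof, as $(cs'-1)/2\ge cs/2-1$.
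\end{proof}

\section{Many combs}\label{sec:many}

This section proves the key lemma. Note that $\widehat E(u)=E(u)$ when the kernels agree on $u$.

\begin{lemma}\label{lem:many}
If the kernels agree on $u$, then $E(u)$ is $(cq^{-9}|M\cap u|-1,O(q^{-1/8}))$-spread.
\end{lemma}

Put $k=|M\cap u|$. We may assume that $k\ge q^9/c$, since otherwise the statement is empty. Suppose that the $q^6$-core of $u$ has $t$ blocks and $s$ teeth. Call $u$ \emph{bushy} if $s<qt/c$ and \emph{slender} otherwise. By \eqref{eq:count},
\begin{equation}\label{eq:cases}
t>\frac{ck}{3q^7}\ge q\quad\text{if $u$ is bushy},\qquad s>\frac{k}{3q^6}\quad\text{if $u$ is slender}.
\end{equation}

We say that a tooth \emph{belongs} to the leftmost block inside its sibling. The teeth belonging to $z$ are branches of $(u,z)$. Any other tooth that is a branch of $(u,z)$ belongs to a block to the left of $z$.

Suppose that $u$ is slender and at least $s/q$ teeth belong to one block. Half of them lie on the same side of it, so Lemma~\ref{lem:comb} proves Lemma~\ref{lem:many}, because $cs/(4q)\ge cq^{-9}k$. We therefore assume that, if $u$ is slender, fewer than $s/q$ teeth belong to each block. Then $t>q$ in both cases.

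\subsection{Pre-processing}

Number the blocks from left to right. We shall declare either the odd-numbered or the even-numbered blocks to be \emph{witnesses}, and the others to be \emph{gates}. We shall also choose a sign, a value of $\tau$, and a weight $s_z$ for each witness $z$.

If $u$ is bushy, condition on $P$ inside all teeth. Take the odd-numbered blocks as witnesses, put $s_z=1$, and choose the sign and $\tau$ arbitrarily.

If $u$ is slender, first condition on $P$ at all but one element of $M$ in each tooth. For a tooth $w$, the number $x(w)$ now takes two consecutive values, so $\sigma_\tau(w)$ is constant for one value of $\tau$. By the pigeonhole principle, we can choose the sign, $\tau$ and the witnesses so that at least $s/8$ teeth have the following three properties:
\begin{itemize}
\item they are left children if the sign is $-$, and right children if it is $+$;
\item their symbols $\sigma_\tau$ are constant;
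\item they belong to witnesses.
\end{itemize}
Call these teeth \emph{live}, and condition on $P$ inside all other teeth. Let $s_z$ be the number of live teeth belonging to $z$.

In both cases, writing $\Sigma=\sum_zs_z$, we have $\max_zs_z\le8\Sigma/q$. We abbreviate $G=G_\tau^\pm(u)$ and $\Lambda=\Lambda^\pm$ for the chosen sign and $\tau$. The \emph{address} of a node $a\subseteq u$ is the pair $(A_\tau^-(u,a),A_\tau^+(u,a))$. We write $B(a)$ for the corresponding tensor in the definition of $G$.

\subsection{Isolating the witnesses}

We apply Lemma~\ref{lem:diff} to $G$ with $p=2$. Let $W$ consist of $P$ inside the live teeth and the residues $|P\cap z|\bmod q$ of all blocks $z$. Let $Y_1$ be $P$ inside the gates, and let $Y_2$ be $P$ inside the witnesses.

For a block $z$, the sizes of the two copies of $P\cap z$ differ by a multiple of $q$. Let $\beta_z\in\{0,1\}$ be the parity of the quotient. By Fact~\ref{fact:uniform}, the $\beta_z$ are independent and each equals $1$ with probability $1/2+O(q^{-2})$. The same is true given $W$.

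For a witness $z$, let $a_z$ be the largest node containing $z$ and no other block. It is an anchor. Let $\gamma_z\in\{0,1\}$ be the sum modulo $2$ of $\beta_{z'}$ over the gates $z'\subseteq\bar a_z$. Let $V_z$ be the sum of $\omega_q(v)f(\Lambda(u,v))$ over all $v\subseteq z$ and both copies of $P\cap z$. This is well defined, as the other blocks affect it only through $W$. By Fact~\ref{fact:carry}, the last coordinate of $V_z$ is $\beta_z$.

\begin{claim}\label{cl:identity}
We have $\Delta G=\sum_aB(a)\otimes U_a$ for some vectors $U_a$, where $a$ runs over the anchors, and $U_{a_z}=\gamma_zV_z$ for every witness $z$.
\end{claim}

\begin{proof}
Expand $G$ as a sum over pairs $v\subseteq a$, and consider one term as a function of $(e_1,e_2)\in\{0,1\}^2$. If $a$ is a proper subset of a block, then the term depends on the other blocks only through $W$. It therefore depends on only one of $e_1,e_2$, and it cancels.

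Otherwise $B(a)$ is determined by $W$. Moreover, $\bit_q(x(\bar a))$ is an affine function of $(e_1,e_2)$, because switching the copy of a block $z'\subseteq\bar a$ adds $\beta_{z'}$ to it. By Facts~\ref{fact:view} and~\ref{fact:carry}, the factor $\omega_q(v)f(\Lambda(u,v))$ is determined by $W$ unless $v$ lies in a block, and in that case it depends on only one of $e_1,e_2$. Thus the term cancels unless $v$ lies in a block and $\bar a$ contains a block. Then both $a$ and $\bar a$ are in the core, so $a$ is an anchor.

For $a=a_z$ only the nodes $v\subseteq z$ remain. Summing over $e_1$ replaces the bit by $\gamma_z$, and summing over $e_2$ gives $V_z$.
\end{proof}

\begin{claim}\label{cl:collide}
For each witness $z$, the probability that another anchor has the same address as $a_z$ is $O(q^{-1/2})$.
\end{claim}

\begin{proof}
Let $a'\subseteq w$ be anchors, and suppose that $j\ge1$ branches of $(w,a')$ are anchors. Let $a''$ be an anchor that equals $w$ or is disjoint from $w$. We first show that
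\begin{equation}\label{eq:collide}
\PP(\text{$a'$ and $a''$ have the same address})\le2\theta^{\min(\lceil j/2\rceil,D)}.
\end{equation}
Choose $\lceil j/2\rceil$ of the $j$ branches that lie on the same side of $a'$. Condition on $P$ outside these branches and $a'$. The address of $a''$ is now a function of $x(w)\bmod q$. Fix a residue $\rho$. By Lemma~\ref{lem:walk}, the address of $a'$ equals the address that $a''$ has when $x(w)\equiv\rho$ with probability at most $\theta^{\min(\lceil j/2\rceil,D)}$. This event depends only on the chosen branches. Given $P$ on them, $x(w)\equiv\rho$ has probability at most $2/q$, because $a'$ contains a block. Summing over $\rho$ gives \eqref{eq:collide}.

Now let $a\ne a_z$ be an anchor. It either contains $a_z$ or is disjoint from it. In the first case let $j$ be the number of anchors among the branches of $(a,a_z)$. In the second case let $w_1\supseteq a_z$ and $w_2\supseteq a$ be the children of the fork at which they separate. Let $j$ be the larger of the numbers of anchors among the branches of $(w_1,a_z)$ and of $(w_2,a)$.

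If $j=0$, then $a=\bar a_z$. The left addresses of two siblings differ by a factor $g_\sigma\ne1$, so there is no collision. If $j\ge1$, then \eqref{eq:collide} applies, and at most $1+(j+1)2^{j+1}\le9^j$ anchors have this value of $j$. As there are at most $2m$ anchors, the probability in question is at most
\[
\sum_{j\ge1}2\cdot9^j\theta^{\lceil j/2\rceil}+4m\theta^D=O(\theta).\qedhere
\]
\end{proof}

Let $I$ be the set of witnesses $z$ such that $\gamma_z=1$ and no other anchor has the address of $a_z$. Put $I_1=\{z\in I:\beta_z=1\}$. By Claim~\ref{cl:identity} and Lemma~\ref{lem:separate},
\begin{equation}\label{eq:isolate}
\text{$(V_z)_{z\in I}$ is determined by $\Delta G$, the set $I$ and the addresses of the anchors.}
\end{equation}

\begin{claim}\label{cl:weight}
With probability $1-O(q^{-1/2})$ we have $\sum_{z\in I_1}s_z\ge\Sigma/5$.
\end{claim}

\begin{proof}
The blocks inside $\bar a_z$ are consecutive, and the first or the last of them is adjacent to $z$ and hence is a gate. So the set of gates inside $\bar a_z$ is nonempty, and $z$ immediately precedes its first member or immediately follows its last. In particular, at most two witnesses have the same set. If $z$ and $z'$ have different sets, then $\beta_z\gamma_z$ and $\beta_{z'}\gamma_{z'}$ have covariance $O(q^{-2})$.

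Hence $\sum_zs_z\beta_z\gamma_z$ has mean $(1/4+O(q^{-2}))\Sigma$ and variance $O(\Sigma^2/q)$. By Chebyshev's inequality it is at least $0.24\Sigma$ with probability $1-O(1/q)$. By Claim~\ref{cl:collide} and Markov's inequality, the witnesses whose address is repeated have total weight at most $0.04\Sigma$ with probability $1-O(q^{-1/2})$.
\end{proof}

\subsection{Adding up the entropy}

\begin{proof}[Proof of Lemma~\ref{lem:many}]
We use Lemma~\ref{lem:chain} with $Z=\Delta G$, indexing by the witnesses from left to right.

\smallskip
\noindent\underline{Case 1:} $u$ is bushy.

Let $R$ consist of $W$ and both copies of $Y_1$, and let $P_z$ consist of both copies of $P\cap z$. Then $R$ determines $I$ and the addresses. By \eqref{eq:isolate}, $R$ and $\Delta G$ determine $(\beta_z)_{z\in I}$. Given $R$, the bits $\beta_z$ of the witnesses are independent, and each takes each value with probability at most $2^{-1/2}$. By Claim~\ref{cl:weight}, $|I|\ge t/10$ with probability $1-O(q^{-1/2})$. Since $t\ge q$, Lemma~\ref{lem:chain} shows that $\Delta G$ is $(t/40,O(q^{-1/2}))$-spread. By Lemma~\ref{lem:diff}, $G$ is $(t/160,O(q^{-1/8}))$-spread, which suffices by \eqref{eq:cases}.

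\smallskip
\noindent\underline{Case 2:} $u$ is slender.

Deleting the edges between forks and their children splits the core into $2t-1$ paths. Group the live teeth according to the path that contains their sibling. All teeth in a group belong to the same witness. For a witness $z$, let $n_z$ be the number of its groups, so that $\sum_zn_z<2t$. Let $P_z$ be $P$ inside the live teeth belonging to $z$. Let $R_z$ list the sizes modulo $q$ of the intersections of $P$ with the $n_z$ groups. Finally, let $R$ consist of all $R_z$ and both copies of $Y_1$ and $Y_2$.

Each group lies inside or outside any given anchor. So $R$ determines $x(a)\bmod q$ for all anchors $a$. Since the symbols of the teeth are constant, $R$ determines the addresses of the anchors, and also $I$ and $I_1$. A branch of $(u,z)$ that meets $M$ is an anchor, or a tooth belonging to $z$ or to an earlier block. Hence $V_z$ is a function of $R$ and the $P_{z'}$ with $z'\le z$. Let $\pi_z$ be as in Lemma~\ref{lem:chain}.

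Fix $z$, condition on everything except $P_z$, and suppose that $\beta_z=1$. By Fact~\ref{fact:carry}, $V_z$ is a sum of an odd number of values of $f$. Their arguments agree at all depths up to that of $z$. The depths of the $s_z$ live teeth of $z$ belong to these arguments independently with probability $1/2$, and all other coordinates are fixed. So $V_z$ is $(cs_z-1,q^{-1/2})$-spread. The variable $P_z$ is independent of the other $P_{z'}$ and of the copies. Thus conditioning further on $R_z$ gives exactly the conditional law used to define $\pi_z$. By Lemma~\ref{lem:side}, the event that $\beta_z=1$ and
\[
\pi_z>2^{-(cs_z-1-n_z\log q)}
\]
has probability at most $q^{-1/2}$.

By Markov's inequality, with probability $1-O(q^{-1/2})$ the witnesses for which this event occurs have total weight at most $\Sigma/10$. Recall that $\Sigma\ge s/8$ and $t\le cs/q$. Together with Claim~\ref{cl:weight}, this gives
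\[
-\log\prod_{z\in I_1}\pi_z\ge\frac{c\Sigma}{10}-t-2t\log q\ge\frac{cs}{100}
\]
with probability $1-O(q^{-1/2})$. Since $cs\ge q$, Lemma~\ref{lem:chain} and \eqref{eq:isolate} show that $\Delta G$ is $(cs/200,O(q^{-1/2}))$-spread. By Lemma~\ref{lem:diff}, $G$ is $(cs/800,O(q^{-1/8}))$-spread, which suffices by \eqref{eq:cases}.
\end{proof}

\section{Main proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
In view of \eqref{eq:size}, it suffices to show that $\widehat F$ is $(c^2q^{-11}k-1,O(q^{-1/16}))$-spread, where $k=|M|$. We may assume that $k\ge q^{11}/c^2$. Put $b=q^{10}/c$, and let $z^-$ and $z^+$ be the leftmost and rightmost blocks of the $b$-core of $o$.

\smallskip
\noindent\underline{Case 1:} At least $k/(8b)$ branches of $(o,z^-)$, or of $(o,z^+)$, are teeth.

Half of them lie on the same side. By Lemma~\ref{lem:comb}, $\widehat E(o)$ is $(ck/(32b)-1,O(q^{-1/4}))$-spread, which is enough.

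\smallskip
\noindent\underline{Case 2:} Each of $(o,z^-)$ and $(o,z^+)$ has fewer than $k/(8b)$ teeth among its branches.

These teeth contain fewer than $k/4$ elements of $M$, and $z^-\cup z^+$ contains fewer than $4b\le k/4$. The paths to $z^-$ and $z^+$ coincide down to the highest fork. There, the first core branch of each path is the node through which the other path continues. So the remaining elements of $M$ lie in core branches of the two paths other than the first. By symmetry we may assume that the core branches $u_0,u_1,\dots,u_t$ of $(o,z^+)$ satisfy
\[
k_1+\dots+k_t\ge k/4,\qquad\text{where }k_i=|M\cap u_i|.
\]
All of them are left branches. Put $z=z^+$, and condition on $P$ outside $z\cup u_1\cup\dots\cup u_t$. Every left branch after $u_0$ lies between $u_0$ and $z$, so the kernels agree on it.

We apply Lemma~\ref{lem:diff} with $Y_1=P\cap z$, where $W$ consists of $P\setminus z$ and $|P\cap z|\bmod2q$. With probability $1-O(1/q)$, the sizes of the two copies differ by an odd multiple of some $j\in\{2q,4q,\dots,q^2/2\}$. Condition on two such copies, and let $R$ be the list of residues $x(u_i)\bmod q^2$ for $1\le i\le t$. For a fixed kernel $K_d$, the term of $H_j^-$ indexed by $u$ contributes to the difference as follows.
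\begin{itemize}
\item If $u$ is a proper subset of a branch of $(o,z)$, then the term is the same for both copies.
\item If $u$ is a branch of $(o,z)$, then the bit changes and the other factors do not. The contribution is $A_0^-(o,u)^{\otimes D}\otimes E(u)$. It is determined by $R$ unless $u\in\{u_1,\dots,u_t\}$.
\item If $u\subsetneq z$, then the term is determined by $R$ for each copy.
\item If $z\subseteq u$, then the bit and the address are the same for both copies and are determined by $R$. By Facts~\ref{fact:view} and~\ref{fact:local}, only the terms of $E(u)$ with $v\subseteq z$ change, and these are determined by $R$.
\end{itemize}

For $i\ge1$ write $A_0^-(o,u_i)=\xi_d\eta_i$, where $\xi_d$ is the product over the left branches up to and including $u_0$. Then $\xi_d$ is fixed by the conditioning, while $\eta_i$ is independent of $d$ and determined by $R$. We conclude that
\[
\Delta\widehat H_j^-=\sum_{i=1}^t\bigl(\Xi\cdot\eta_i^{\otimes D}\bigr)\otimes E(u_i)+(\text{a function of }R),\qquad\text{where }\Xi=\sum_{d=1}^r\xi_d^{\otimes D}.
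\]
As $r$ is odd, $\Xi$ is $1$ plus a nilpotent element of $\cA^{\otimes D}$, and so it is invertible. Let $I$ be the set of $i$ such that $\eta_i\ne\eta_{i'}$ for all $i'\ne i$. By Lemma~\ref{lem:separate}, $R$ and $\Delta\widehat H_j^-$ determine $(E(u_i))_{i\in I}$.

For $i<i'$, the product $\eta_i^{-1}\eta_{i'}$ has $i'-i$ random factors, which come from $u_i,\dots,u_{i'-1}$. By Lemma~\ref{lem:walk} it equals $1$ with probability at most $\theta^{\min(i'-i,D)}$. Hence $\PP(i\notin I)=O(\theta)$ for each $i$.

The sets $P_i=P\cap u_i$ are independent, and $cq^{-9}k_i\ge q$. By Lemmas~\ref{lem:many} and~\ref{lem:side}, with probability $1-O(q^{-1/8})$ we have
\[
-\log\pi(E(u_i)\mid R,P_1,\dots,P_{i-1})\ge cq^{-9}k_i-1-2\log q\ge cq^{-9}k_i/2.
\]
By Markov's inequality, with probability $1-O(q^{-1/8})$ the indices $i\in I$ satisfying this bound have $\sum k_i\ge k/8$. Lemma~\ref{lem:chain} shows that $\Delta\widehat F$ is $(cq^{-9}k/32,O(q^{-1/8}))$-spread. By Lemma~\ref{lem:diff}, $\widehat F$ is $(cq^{-9}k/64,O(q^{-1/16}))$-spread, as required.
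\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n=\twr_h(m)$. We may also assume that $m\ge1/\alpha$, since otherwise $\ell=1$. Let $p$ be the least power of two with $p\ge q_*$ and $p^{-1/2}\le\eps/2$, so that $p\le\eps^{-O(1)}$. Put $q_i=p^{16^{h-i}}$ for $0\le i\le h$.

Let $f_0\colon\cP([m])\to\F^m$ send a set to its characteristic vector. For an odd number of kernels, $\sum_df_0(K_d\cup P)$ is uniform on a set of size $2^{|M|}$. So $f_0$ is $(q_0^{-1},q_0^{-1/2})$-robust. Applying Theorem~\ref{thm:step} with $q=q_0,\dots,q_{h-1}$ gives maps $f_i$ on $\cP([\twr_i(m)])$ which are $(q_0^{11-12\cdot2^i},q_i^{-1/2})$-robust. In particular, $f_h$ is $(c,\eps/2)$-robust with $c=p^{-12\cdot32^h}$. Its degree and the logarithm of its length $L$ are both $O(hq_0^3D^2)$.

The restriction of $f_h$ to a full daisy of dimension $m$ is a polynomial map $\F^m\to\F^L$ of degree at most $\deg f_h$. The number of such maps is at most $2^{2^\nu}$, where
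\[
\nu=\log\bigl(L(m+1)^{\deg f_h}\bigr)=O(hq_0^3D^3)=O(hq_0^3\sqrt m).
\]
If $C$ is large enough, then $\alpha\le c/4$, and $m\ge1/\alpha$ implies $\nu\le cm/4$ and $32\eps^{-2}\le2^{cm/4}$.

Choose $g\colon\F^L\to[\ell]$ uniformly at random, and let $\chi=g\circ f_h$. Fix one of the restrictions and a color. The restriction is $(cm-1,\eps/2)$-spread, so its values of probability at most $2^{1-cm}$ have total probability at least $1-\eps/2$. The part of this mass that receives the given color is a sum of independent terms in $[0,2^{1-cm}]$, with mean at least $(1-\eps/2)/\ell$. By Chernoff's inequality it is smaller than $(1-\eps)/\ell$ with probability at most
\[
\exp\bigl(-\eps^22^{cm}/(32\ell)\bigr)\le\exp\bigl(-2^{cm/2}\bigr).
\]
A union bound over the at most $2^{cm/4}$ colors and the at most $2^{2^{cm/4}}$ restrictions shows that $\chi$ is $(m,\eps)$-balanced for some $g$.
\end{proof}

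\begin{remark}\label{rem:time}
Fix $h$ and $\eps$, and suppose that $m\le\log\log n$. If we use trees of depths $\lceil\log n\rceil$, $\lceil\log\lceil\log n\rceil\rceil,\dots$, then $f_h$ is given by explicit sums with polynomially many terms. Both the table of $g$ and the list of polynomial maps have at most $2^{2^\nu}\le n$ entries. So a suitable $g$ can be found by the method of conditional expectations, applied to those maps in the list that are $(cm-1,\eps/2)$-spread. Hence $\chi$ is computable in time polynomial in $n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BNS} L. Babai, N. Nisan and M. Szegedy, \emph{Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs}, J. Comput. System Sci. \textbf{45} (1992), 204--232.

\bibitem{BLM} B. Bollob\'as, I. Leader and C. Malvenuto, \emph{Daisies and other Tur\'an problems}, Combin. Probab. Comput. \textbf{20} (2011), 743--747.

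\bibitem{CS} G. Cohen and I. Shinkar, \emph{Zero-fixing extractors for sub-logarithmic entropy}, ICALP 2015; ECCC TR14-160.

\bibitem{DF} D. Doron and O. Fridman, \emph{Bit-fixing extractors for almost-logarithmic entropy}, APPROX/RANDOM 2025, LIPIcs \textbf{353}, Article 33.

\bibitem{EHR} P. Erd\H{o}s, A. Hajnal and R. Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 93--196.

\bibitem{GRS} A. Gabizon, R. Raz and R. Shaltiel, \emph{Deterministic extractors for bit-fixing sources by obtaining an independent seed}, SIAM J. Comput. \textbf{36} (2006), 1072--1094.

\bibitem{KZ} J. Kamp and D. Zuckerman, \emph{Deterministic extractors for bit-fixing sources and exposure-resilient cryptography}, SIAM J. Comput. \textbf{36} (2006), 1231--1247.

\bibitem{Magnus} W. Magnus, \emph{Beziehungen zwischen Gruppen und Idealen in einem speziellen Ring}, Math. Ann. \textbf{111} (1935), 259--280.

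\bibitem{PR} P. Pudl\'ak and V. R\"odl, \emph{Extractors for small zero-fixing sources}, arXiv:1904.07949.

\bibitem{PRS} P. Pudl\'ak, V. R\"odl and M. Sales, \emph{On the Ramsey numbers of daisies I}, arXiv:2211.10377.

\bibitem{RV} Y. Reshef and S. Vadhan, \emph{On extractors and exposure-resilient functions for sublogarithmic entropy}, arXiv:1003.4029.

\bibitem{Sales} M. Sales, \emph{On the Ramsey numbers of daisies II}, arXiv preprint, November 2022.

\end{thebibliography}

\end{document}
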